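# Field size in minor-free multicast networks beyond rate two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yin, Wang, Li, Wang and Xue showed that, at rate two, the field size needed by a $K_t$-minor-free multicast network is governed by Hadwiger's conjecture. By the linear Hadwiger theorem it is $\Theta(t)$. We show that linear growth fails at every higher rate. For each fixed $h\ge3$, some $K_t$-minor-free networks of rate $h$ need fields of size $\Omega((t/\log t)^{h-1})$. A matching upper bound shows that the exponent $h-1$ is exact for networks of bounded mixing depth, a class containing our examples and all rate-two networks. With unrestricted rate, we construct networks that need alphabets of size $\Omega(2^t/\sqrt t)$, even for nonlinear codes. This refutes the NC-Minor Conjecture for every $q\ge5$.

## 1. Introduction

### Definitions

A *network of rate $h$* is a finite directed acyclic multigraph with a source $s$ and a set of receivers, each reached from $s$ by $h$ arc-disjoint paths. Minors and treewidth refer to the underlying simple graph. A graph of treewidth at most $t-2$ is $K_t$-minor-free.

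Let $\mathcal A$ be a finite alphabet with $|\mathcal A|\ge2$. The source holds a message in $\mathcal A^h$. Each arc carries one symbol, computed from the symbols entering its tail, or from the message if the tail is $s$. Such a code is a *solution* if every receiver can recover the message.

A *linear solution over $\mathbb F_q$* assigns a vector of $\mathbb F_q^h$ to each arc. Vectors leaving a vertex other than $s$ lie in the span of those entering it, and the vectors entering each receiver span $\mathbb F_q^h$.

Let $\lambda(v)$ be the maximum number of arc-disjoint $s$–$v$ paths, capped at $h$, and put $\lambda(s)=h$. Call $v$ *full* if $\lambda(v)=h$. The *mixing depth* is the maximum number of vertices with $\lambda\ge2$ on a directed path containing no full vertex. Every rate-two network has mixing depth $0$.

### Previous results

The NC-Minor Conjecture of Yin et al. [1] states that every $K_{q+2}$-minor-free network has a linear solution over the smallest field of size at least $q$. The statement does not restrict the rate. They proved it for $q=2$. At rate two, they proved that it is almost equivalent to Hadwiger's conjecture, that it holds for $q=3,4$, and that field size $O(t\log t)$ suffices when $K_t$ is excluded.

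Recent colouring results determine the order of growth at rate two. Norin and Steiner proved the linear Hadwiger conjecture, and Postle and Wood [2] obtained the constant $200$. By the reduction in [1], every field of size at least $200t$ therefore suffices. OpenAI's counterexamples to Hadwiger's conjecture [3], combined with [1], refute the NC-Minor Conjecture for some large $q$, but only by a constant factor.

At higher rates, I know of no earlier upper bound for general excluded cliques. The strongest lower bounds I know come indirectly from the work of Gopi, Guruswami and Yekhanin on maximally recoverable codes [4]. Encoding their parity-check matrices as networks gives $\Omega(t^{a+1})$ at rate $(a+1)(a+2)$, an exponent of about $\sqrt h$. With unrestricted rate it gives $\exp(\Omega(\sqrt t))$. These bounds are not used below.

### New results

**Theorem 1.** For every $h\ge3$ there is $c_h>0$ with the following property. For all sufficiently large $t$, some network of rate $h$, treewidth at most $t-2$ and mixing depth $1$ has no linear solution over any field of size
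$$q\le c_h(t/\log t)^{h-1}.$$

**Theorem 2.** There is an absolute constant $C$ with the following property. Let $h\ge2$ and $t\ge3$. Every $K_t$-minor-free network of rate $h$ and mixing depth at most $d$ has a linear solution over every finite field of size
$$q\ge \bigl(C\,h^{4d+3}\,t\sqrt{\log t}\bigr)^{h-1}.$$

Thus, for fixed $h\ge3$ and $d\ge1$, the worst-case minimum field size in this class is
$$t^{\,h-1+o(1)}.$$

**Theorem 3.** For every $t\ge7$ there is a network of treewidth at most $t-2$ in which every solution, linear or not, satisfies
$$|\mathcal A|\ge\binom{t-3}{\lfloor (t-3)/2\rfloor}.$$

**Corollary 4.** The NC-Minor Conjecture is false for every integer $q\ge5$.

*Proof.* Take $t=q+2$. For $q=5,6$, the lower bounds are $6,10$, while the conjectured field sizes are $5,7$. For $q\ge7$, the lower bound is at least $\binom{q-1}{2}\ge2q$, and there is a power of two in $[q,2q)$. ∎

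For $q=5$ the counterexample has rate $7$, treewidth at most $5$ and $55$ vertices. In all our constructions the receivers have in-degree $h$, so $h$ is the optimal throughput.

## 2. Proof of Theorem 3

Put
$$k=t-3,\qquad r=\lfloor k/2\rfloor,\qquad \Delta=\binom{k-1}{r-1},\qquad h=r\Delta+1.$$
In this section $S$ and $S'$ denote $r$-subsets of $[k]$.

The idea is to split each of $\binom kr$ signals into shares stored at $k$ hubs. The hubs indexed by $S$ reveal the signal indexed by $S$. A related exponential blow-up occurs for hypergraph supports [5].

**Construction.** Start with the source $s$, a vertex $u$ receiving two arcs from $s$, and hubs $y_1,\dots,y_k$.

1. Let $X$ consist of a vertex $x_S$ for each $S$ and one further vertex $x_0$. Each vertex of $X$ receives one arc from $u$.
2. For each $S$, a vertex $m_S$ receives one arc from $x_S$ and one from each $y_j$ with $j\in S\setminus\{\max S\}$.
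3. For each $S$ and $j\in S$, add an arc $e_{S,j}$ entering $y_j$. Its tail is $m_S$ if $j=\max S$, and $s$ otherwise.
4. For each $S$ and $x\in X\setminus\{x_S\}$, a receiver $z_{S,x}$ receives one arc from $x$ and $\Delta$ parallel arcs from each $y_j$ with $j\in S$.

Each hub has in-degree $\Delta$. The network is acyclic because hub indices increase along directed paths.

**The rate is feasible.** Fix $z_{S,x}$. One path is $s\to u\to x\to z_{S,x}$. We add one path through each of the $r\Delta$ arcs $e_{S',j}$ with $j\in S$, ending with its own arc from $y_j$ to the receiver.

- If $e_{S',j}$ leaves $s$, no prefix is needed.
- If it leaves $m_S$, use the prefix $s\to u\to x_S\to m_S$, with the second arc from $s$ to $u$.
- If it leaves $m_{S'}$ with $S'\ne S$, choose $j'\in S'\setminus S$. Since $j'\ne j=\max S'$, the arc $e_{S',j'}$ leaves $s$. Use it in the prefix $s\to y_{j'}\to m_{S'}$.

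These $h$ paths are arc-disjoint.

**Treewidth.** Take the central bag $Z=\{u,y_1,\dots,y_k\}$. Attach to it the bags $Z\cup\{v\}$ for $v\in X\cup\{s\}$. Attach the bag consisting of $m_S$ and its neighbours to $Z\cup\{x_S\}$. Attach the bag consisting of $z_{S,x}$ and its neighbours to $Z\cup\{x\}$. This tree decomposition has width $k+1=t-2$.

**The alphabet is large.** Consider a solution and a receiver $z_{S,x}$. The $h$ symbols entering $x$ and the hubs $y_j$, $j\in S$, determine the message.

The symbol on $e_{S,\max S}$ is a function of the symbol entering $x_S$ and the symbols entering the other hubs indexed by $S$. Replace it in our list by the symbol entering $x_S$. The resulting $h$ symbols still determine the message, so they define a bijection $\mathcal A^h\to\mathcal A^h$. In particular, the symbols entering $x_S$ and $x$ jointly take all $|\mathcal A|^2$ values.

The symbol entering $x\in X$ is a function $g_x:\mathcal A^2\to\mathcal A$ of the pair entering $u$. We have shown that $(g_x,g_{x'})$ is a bijection for all distinct $x,x'\in X$.

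Fix a point of $\mathcal A^2$. The fibres of the functions $g_x$ through this point each have size $|\mathcal A|$, and any two meet only there. Hence
$$1+|X|(|\mathcal A|-1)\le|\mathcal A|^2,$$
so $|\mathcal A|\ge|X|-1=\binom kr$. ∎

## 3. Point sets in general position

Fix $h\ge3$. A *point* is a one-dimensional subspace of $\mathbb F_q^h$. A set of points is in *general position* if every subset of size at most $h$ is linearly independent.

The next lemma is a weighted form of balanced supersaturation. Supersaturation for points in general position is studied in [6, 7]. I recall that a balanced version was conjectured by Balogh and Luo and proved by Chen, Nie, Yu and Zhang. I claim no novelty for the lemma, but give a complete proof of the form needed here.

**Lemma 5.** There are $K,c>0$, depending only on $h$, with the following property. For every set $\Sigma$ of at least $Kq$ points, there is a function $f:\Sigma^h\to[0,q]$ such that:

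- **(a)** $f$ vanishes on linearly independent tuples;
- **(b)** the average of $f$ over any one coordinate, with the others fixed, is at most $1$;
- **(c)** the average $\mathbb Ef$ over $\Sigma^h$ is at least $c$.

*Proof.* Suppose not. Then there is a sequence of pairs $(q,\Sigma)$, with $n=|\Sigma|$, along which $n/q\to\infty$ and the maximum of $\mathbb Ef$ over functions $f:\Sigma^h\to[0,q]$ satisfying (a) and (b) tends to zero. All limits refer to this sequence.

Put $r=h-1$. Sample $x=(x_1,\dots,x_r)$ uniformly from $\Sigma^r$. The indicator that the first $r$ coordinates are linearly dependent satisfies (a) and (b). So $x$ is linearly independent with probability $1-o(1)$.

For a subspace $F$, let $n_F$ be the number of points of $\Sigma$ in $F$. Bases will always be ordered and consist of points of $\Sigma$. For a hyperplane $H$, put $\pi(H)=\Pr(\langle x\rangle=H)$. There are at most $2q^r$ hyperplanes, so for every $L\ge1$,
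$$\sum_{H:\ \pi(H)<(Lq)^{-r}}\pi(H)\le2L^{-r}.\tag{1}$$

**Step 1: finding well-spread subspaces.** Let $X_j=n_{\langle x_1,\dots,x_j\rangle}$. Since $n_H^r\ge\pi(H)n^r$, inequality (1) with $L=2$ gives
$$\Pr\bigl(X_r\ge n/(2q)\bigr)\ge\tfrac12-o(1).$$
Thus $X_r$ is not bounded in probability, whereas $X_1=1$.

Let $i\in\{2,\dots,r\}$ be least such that $X_i$ is not bounded in probability. After passing to a subsequence, there are a constant $\alpha>0$ and numbers $\omega\to\infty$ with $\Pr(X_i\ge\omega)\ge2\alpha$. The variable $X_{i-1}$ remains bounded in probability.

Fix constants $L\ge1$, $a$ and $0<\delta\le1/(2r)$ satisfying
$$3L^{-r}\le\alpha^r/3,\qquad a=\frac{\alpha^r}{2r},\qquad 2h^2r^2\delta\le a^h/2.$$
Call an $i$-dimensional subspace $F$ *spread* if every proper subspace of $F$ contains at most $\delta n_F$ points of $\Sigma$. We claim that eventually
$$\Pr\bigl(\langle x_1,\dots,x_i\rangle\text{ is spread}\bigr)\ge\alpha.\tag{2}$$

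Fix an $i$-dimensional subspace $F$ with $\beta>0$ bases. Start from a uniformly random basis. Replace its entries in turn by fresh uniform points of $\Sigma$ in $F$, stopping if the tuple becomes dependent.

By induction, the probability of reaching a given basis after $j$ replacements is at most $1/\beta$. Indeed, it has at most $n_F$ predecessors, and each transition has probability $1/n_F$. So the probability of stopping at any given step is at most
$$\mathbb E\bigl[X_{i-1}/X_i\mid\langle x_1,\dots,x_i\rangle=F\bigr].$$

If $F$ is not spread, then with probability at least $\delta^i$ all $i$ fresh points lie in one proper subspace, which forces a stop. The conditional expectation above is then at least $\delta^i/i$. Therefore the probability that $x_1,\dots,x_i$ span a non-spread $i$-dimensional subspace with at least $\omega$ points is at most
$$i\delta^{-i}\,\mathbb E\min(1,X_{i-1}/\omega)=o(1).$$
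This proves (2).

**Step 2: passing to hyperplanes.** For $i\le l\le r$, let $F_l=\langle x_1,\dots,x_{i-1},x_l\rangle$. Let $\mathcal E$ be the event that $x$ is linearly independent and every $F_l$ is spread. Conditioning on $x_1,\dots,x_{i-1}$ and applying Jensen's inequality gives
$$\Pr(\mathcal E)\ge\alpha^r-o(1).$$

For any choice of a proper subspace $W_H$ of each hyperplane $H$, we claim that
$$\Pr\bigl(\mathcal E\text{ and some }x_j\text{ lies in }W_{\langle x\rangle}\bigr)\le2r^2\delta.\tag{3}$$

On this event, some but not all of the $x_j$ lie in $W=W_{\langle x\rangle}$. The tuples $(x_1,\dots,x_{i-1},x_l)$ cover $x$ and all contain $x_1$. So one of them has both a point in $W$ and a point outside $W$.

Fix $l$. Condition on a spread value $F$ of $F_l$ and on the coordinates outside this tuple. These data determine $\langle x\rangle$, and the tuple is a uniformly random basis of $F$. There are at least $(1-i\delta)n_F^i\ge n_F^i/2$ bases. If $F\not\subseteq W$, at most $i\delta n_F^i$ of them have a point in $W$. Summing over $l$ proves (3).

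**Step 3: constructing the weights.** Consider a hyperplane $H$ with $\pi(H)\ge(Lq)^{-r}$. Put $b_H=n\pi(H)^{1/r}$, so that $H$ has $b_H^r$ bases. Call a point $y$ *light* if
$$\Pr(x_1=y\mid\langle x\rangle=H)\le L/b_H.$$
At most $b_H/L$ points are not light. Hence a uniformly random basis of $H$ has no light point with probability at most $L^{-r}$.

For light $y$, define
$$\mu_H(y)=\frac1r\sum_{j=1}^r\Pr(\mathcal E,\ x_j=y\mid\langle x\rangle=H).$$
Set $\mu_H(y)=0$ for all other points and all other hyperplanes. By symmetry, every nonzero value $\mu_H(y)$ is at most $L/b_H$. The total mass $|\mu_H|$ is at most $1$.

Let $\eta_H$ be the largest $\mu_H$-mass of a proper subspace of $H$. By (1) and (3), eventually
$$\sum_H\pi(H)|\mu_H|\ge\frac{\Pr(\mathcal E)-3L^{-r}}r\ge a,
\qquad
\sum_H\pi(H)\eta_H\le2r^2\delta.$$

Call $y\in\Sigma^h$ a *circuit* if it is dependent but every $r$ of its entries are independent. For a circuit spanning $H$, put
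$$g(y)=n^h\pi(H)\prod_{j=1}^h\mu_H(y_j).$$
Put $g=0$ elsewhere.

If an $h$-tuple in $H$ is not a circuit, some entry lies in the span of $r-1$ others. There are at most $h^2$ choices of these positions, so such tuples have product mass at most $h^2\eta_H$. By Jensen's inequality,
$$\mathbb Eg\ge\sum_H\pi(H)\bigl(|\mu_H|^h-h^2\eta_H\bigr)\ge a^h/2.$$

Any $r$ entries of a circuit determine $H$. The average of $g$ over one coordinate is therefore at most
$$n^r\pi(H)(L/b_H)^r=L^r.$$
Wherever $g$ is nonzero, we also have
$$g\le L^{r+1}\pi(H)^{-1/r}\le L^{r+2}q.$$
Thus $f=g/L^{r+2}$ takes values in $[0,q]$, satisfies (a) and (b), and has average bounded away from zero. This is a contradiction. ∎

For a family $\mathcal W$ of point sets and $S\in\mathcal W$, write
$$\operatorname{ext}(S)=\{p\notin S:S\cup\{p\}\in\mathcal W\}.$$
The next proof uses the shrinking argument of the container method, which was applied to general-position sets in [6, 7].

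**Lemma 6.** Let $K$ be as in Lemma 5. There is $C_h$ with the following property. Let $\mathcal W$ be a nonempty family of sets in general position, closed under taking subsets. If
$$m\ge C_h\,q^{1/(h-1)}\log q,$$
then some $S\in\mathcal W$ has $|S|<m$ and $|\operatorname{ext}(S)|<Kq$.

*Proof.* Take $c\le1$ from Lemma 5, and put
$$\gamma=\frac{c}{2^{h+1}},\qquad \varepsilon=\frac{c\gamma}{4h},\qquad B=\lceil q^{1/(h-1)}\rceil,\qquad R=\left\lceil\frac{h\log q}{\varepsilon}\right\rceil.$$
Choose $C_h$ so that $m>hBR$, and suppose the conclusion fails. Note that $S\subseteq S'$ implies $\operatorname{ext}(S')\subseteq\operatorname{ext}(S)$.

Start with $S=\varnothing$. Whenever possible, add at most $hB$ points to $S$, staying in $\mathcal W$, so that $|\operatorname{ext}(S)|$ falls below $1-\varepsilon$ times its previous value. After $R$ such steps we would have $|S|<m$ and
$$|\operatorname{ext}(S)|<(1-\varepsilon)^Rq^h\le1,$$
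contrary to assumption. So the process ends earlier, at a set $S$ for which $\Sigma=\operatorname{ext}(S)$ has at least $Kq$ points and
$$|\operatorname{ext}(S')|\ge(1-\varepsilon)|\Sigma|
\quad\text{whenever }S\subseteq S'\in\mathcal W,\ |S'\setminus S|\le hB.\tag{4}$$

Sample points $y_{j,b}$ independently and uniformly from $\Sigma$, for $(j,b)\in[h]\times[B]$. Starting from $S$, examine them in turn. Add a point if it is an extension of the current set, and otherwise *reject* its index. By (4), the expected number of rejections is at most
$$\varepsilon hB=c\gamma B/4.\tag{5}$$

Take $f$ from Lemma 5. Given the sample, form an $h$-partite hypergraph on $[h]\times[B]$. Include each edge $\{(1,b_1),\dots,(h,b_h)\}$ independently with probability
$$\gamma B^{1-h}f(y_{1,b_1},\dots,y_{h,b_h})\le1.$$
The expected number of edges is at least $c\gamma B$.

Consider two distinct potential edges that intersect. Condition on their common sampled points. Property (b) shows that both are present with probability at most $\gamma^2B^{2-2h}$. There are at most $2^hB^{2h-1}$ such pairs. Deleting one edge from each intersecting pair leaves a matching of expected size at least
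$$(c\gamma-2^h\gamma^2)B=c\gamma B/2.$$

The points that were added are distinct and in general position. By (a), every edge therefore contains a rejected index. This contradicts (5). ∎

## 4. Proof of Theorem 1

We build a network whose linear solutions would produce a family forbidden by Lemma 6.

Put $m=\lfloor(t-4)/2\rfloor$ and $Q=c_h(t/\log t)^{h-1}$. For small enough $c_h$ and large enough $t$, we have $m\ge h$, and every $2\le q\le Q$ satisfies
$$m\ge C_h\,q^{1/(h-1)}\log q,\qquad \binom m{h-1}\ge Kq.\tag{6}$$
Let $\Lambda=2^{\lceil Q\rceil^h}$.

**Construction.** We build the network along an auxiliary rooted tree of depth $\Lambda$. Each tree node $\tau$ has a *state* $S_\tau$, consisting of at most $m$ network vertices. The root has the empty state. At every $\tau$ of depth less than $\Lambda$, do the following.

1. Create a set $P_\tau$ of $m$ new vertices, each receiving one arc from $s$.
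2. For each $(h-1)$-subset $J\subseteq P_\tau$, create a vertex $u_J$ receiving one arc from each member of $J$. Create a vertex $v_J$ receiving one arc from $u_J$.
3. For each $J$ and each $h$-subset $T\subseteq S_\tau\cup P_\tau\cup\{v_J\}$ other than $J\cup\{v_J\}$, create a receiver with one arc from each member of $T$.
4. For each $J$ and each $S'\subseteq S_\tau$ with $|S'|<m$, give $\tau$ a child with state $S'\cup\{v_J\}$.

At the leaves, put $P_\tau=\varnothing$.

**The rate is feasible.** The members of $S_\tau$ were created at distinct proper ancestors of $\tau$. Each is reached from $s$ through vertices created at its own ancestor. Members of $P_\tau$ are reached directly.

If a set $T$ in step 3 contains $v_J$, it omits some $p\in J$, and we use the path $s\to p\to u_J\to v_J$. This gives $h$ arc-disjoint paths to every receiver.

The only non-full vertices with $\lambda\ge2$ are the $u_J$, and no directed path contains two of them. So the mixing depth is $1$.

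**Treewidth.** Use the bags $Z_\tau=\{s\}\cup S_\tau\cup P_\tau$. For each $J$, attach $Z_\tau\cup\{u_J,v_J\}$ to $Z_\tau$. To this new bag attach the bags of the corresponding children, and a bag $T\cup\{z\}$ for each corresponding receiver $z$.

A vertex dropped from a state never returns to it, so this is a tree decomposition. Its width is at most $2m+2\le t-2$.

**There is no small linear solution.** Suppose there is one over $\mathbb F_q$ with $q\le Q$. Associate with each vertex of in-degree one the vector entering it.

Every subset of $S_\tau\cup P_\tau\cup\{v_J\}$ of size at most $h$, other than $J\cup\{v_J\}$, lies in a set $T$ from step 3. For a subset of size less than $h$, include a member of $P_\tau\setminus J$ and then enlarge arbitrarily. The vectors of all these subsets are therefore independent.

Consequently, the vertices of $S_\tau\cup\{v_J\}$ represent distinct points in general position. Moreover, for $J'\ne J$ in $P_\tau$, the point of $v_{J'}$ lies in the span of the points of $J'$, while the point of $v_J$ does not. So the vertices $v_J$ created at $\tau$ represent $\binom m{h-1}$ distinct points.

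Let $\mathcal W_\ell$ be the family of all subsets of point sets represented by states at depth at most $\ell$. Then
$$\mathcal W_0\subseteq\mathcal W_1\subseteq\dots\subseteq\mathcal W_\Lambda.$$
There are fewer than $\Lambda$ point sets in total. Hence $\mathcal W_\ell=\mathcal W_{\ell+1}$ for some $\ell<\Lambda$. Call this family $\mathcal W$.

The family $\mathcal W$ is nonempty, closed under subsets, and consists of sets in general position. By step 4, each member of size less than $m$ has at least $\binom m{h-1}$ extensions in $\mathcal W_{\ell+1}=\mathcal W$. By (6), this contradicts Lemma 6. ∎

## 5. Proof of Theorem 2

We use two known results.

- **Kostochka–Thomason [8, 9].** Every simple $K_t$-minor-free graph on $n$ vertices has at most $Dn$ edges, where $D=O(t\sqrt{\log t})$.
- **Lovász [10]; also [1, Lemma 3].** A rooted digraph has a spanning subdigraph that preserves the arc-connectivity from the root to every other vertex, and in which each such vertex has in-degree equal to that connectivity.

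**Step 1: reductions.** Apply Lovász's theorem after adding a temporary root joined to $s$ by $h$ arcs. We may thus assume that every $v\ne s$ has in-degree $\lambda(v)$. Delete the vertices with $\lambda=0$.

Next, contract each arc $uv$ with $\lambda(u)=\lambda(v)=1$. This preserves the values of $\lambda$ and does not increase the mixing depth. A solution lifts back by forwarding the vector entering $u$ along $uv$. The network remains acyclic and $K_t$-minor-free. Every directed path of non-full vertices now has at most $2d+1$ vertices.

For a vertex $z$, let $A(z)$ be the set of non-full vertices with a directed path to $z$ whose internal vertices are non-full. Trivial paths are allowed. Then
$$u\in A(z)\implies A(u)\subseteq A(z),$$
and
$$|A(z)|\le h\sum_{j=0}^{2d}(h-1)^j\le M:=h^{2d+1}.$$

Define a graph $\Gamma$ on the non-full vertices by joining two vertices whenever they lie in a common set $A(z)$.

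**Step 2: every induced subgraph $\Gamma[X]$ has at most $3MD|X|$ edges.** We use random sampling in the style of Clarkson and Shor [11].

Form $Y\subseteq X$ by keeping each vertex independently with probability $1/M$. Fix a topological order of the network. Label each vertex $z$ with $A(z)\cap Y\ne\varnothing$ by the latest member of $A(z)\cap Y$.

Each $v\in Y$ has label $v$. If $z$ has label $v$, so does every vertex on a path witnessing $v\in A(z)$. The label classes are therefore connected. Contracting them and deleting the unlabelled vertices gives a minor with vertex set $Y$.

Let $uv$ be an edge of $\Gamma[X]$, with $u$ earlier than $v$. Choose $z$ with $u,v\in A(z)$. Then
$$\Pr\bigl(A(z)\cap Y=\{u,v\}\bigr)\ge M^{-2}(1-1/M)^{M-2}\ge\frac1{3M^2}.$$
On this event, a path witnessing $u\in A(z)$ starts with label $u$, ends with label $v$, and has only these two labels. So $uv$ is an edge of the minor. Taking expectations gives
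$$\frac{|E(\Gamma[X])|}{3M^2}\le\frac{D|X|}{M},$$
as required.

**Step 3: ordering the vertices.** We order the non-full vertices so that:

- each $v$ comes after all other members of $A(v)$;
- each $v$ has at most $w:=6M^2D$ earlier neighbours in $\Gamma$.

Let $X$ be a nonempty set of non-full vertices with $A(v)\subseteq X$ for all $v\in X$. Call $z\in X$ *maximal* if it lies in no $A(v)$ with $v\in X\setminus\{z\}$.

The sets $A(z)$ with $z$ maximal cover $X$, so there are at least $|X|/M$ maximal vertices. By Step 2, one of them has degree at most $6M^2D$ in $\Gamma[X]$. Put it last and repeat on the remaining set, which has the same closure property. Starting with all non-full vertices gives the required order.

**Step 4: choosing the code.** We run the algorithm of Jaggi et al. [12] in this order and count its distinct constraints.

For each full $z\ne s$, fix $h$ arc-disjoint $s$–$z$ paths. Keep the final segment of each, starting at its last full vertex before $z$. The internal vertices of these segments lie in $A(z)$.

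Assign vectors first to the arcs entering non-full vertices, in the order of their heads, and then to the arcs entering full vertices. The assigned arcs always form an initial part of each segment. We maintain the following invariant:

> For each full $z\ne s$, the last assigned arcs of its segments carry linearly independent vectors. Segments with no assigned arc are ignored.

Consider the next arc $e=uv$. If $u$ is full, let $U=\mathbb F_q^h$. Otherwise let $U$ be the span of the vectors entering $u$, all of which have been assigned.

For each $z$ whose segments use $e$, let $B_z$ be the set of last assigned arcs of its other segments. Then $|B_z|\le h-1$. It suffices to choose a vector of $U$ outside the span of every $B_z$.

None of these spans contains $U$. If $u$ is full, this follows from the dimension. Otherwise, by the invariant, the vector on the arc preceding $e$ in the segment lies in $U$ and outside the span of $B_z$.

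If $v$ is full, only $z=v$ can impose a constraint. If $v$ is not full, every arc of $B_z$ enters either $v$ or an earlier neighbour of $v$ in $\Gamma$. There are at most $(h-1)(w+1)$ such arcs. So there are at most
$$N=\bigl(h(w+1)\bigr)^{h-1}$$
distinct sets $B_z$.

Counting nonzero vectors shows that a vector space over $\mathbb F_q$ is not the union of $q$ proper subspaces. The required vector therefore exists whenever $q\ge N$.

At the end, the vectors entering each full vertex other than $s$ span $\mathbb F_q^h$. This justifies the choice $U=\mathbb F_q^h$ at full vertices and shows that every receiver decodes. Finally,
$$h(w+1)=O\bigl(h^{4d+3}\,t\sqrt{\log t}\bigr),$$
with an absolute implied constant. ∎

## 6. What is not proved here

The bound in Theorem 2 depends on the mixing depth. I do not know whether this dependence can be removed, or whether some function of $t$ alone suffices at all rates. Theorem 3 shows that such a function would be at least exponential. Theorem 1 concerns scalar linear codes only. The cases $q=3,4$ of the NC-Minor Conjecture at rates above two are not settled by these results.
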